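\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Quasirandom point sets and finitely forcible limits of order types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order type of a point set in $\RR^d$ records the orientations of the simplices that it spans. We prove that the uniform distribution on every semialgebraic convex body is finitely forcible, i.e.~the densities of finitely many order types determine the densities of all others. The number of points needed depends only on the dimension and on the degree of the boundary, and the result holds even among sign patterns that are not assumed to come from geometry. On the other hand, some convex bodies are not finitely forcible, and no algorithm can decide whether a linear inequality between densities of planar order types is valid.
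\end{abstract}

\section{Introduction}

Large combinatorial objects can often be understood through the frequencies of their small substructures. For graphs, this point of view has grown into the theory of graph limits~\cite{Lov} and the flag algebra method~\cite{Raz}. We are concerned with its version for point sets, where the substructures are the \emph{order types} of Goodman and Pollack~\cite{GP}. Questions on densities of order types go back to Sylvester, who asked for the probability that four random points are in convex position, and to Erd\H os and Guy~\cite{EG}, who asked for the least number of convex $k$-gons in a planar set. Goaoc, Hubard, de Joannis de Verclos, Sereni and Volec~\cite{GHJSV} developed limits and flag algebras of order types; see~\cite{CLKJ} for recent bounds obtained in this way.

A basic fact about graphs is that finitely many densities characterize random-like behaviour, as shown by Thomason~\cite{Tho} and by Chung, Graham and Wilson~\cite{CGW}. In the terminology of Lov\'asz and Szegedy~\cite{LS}, the limit of random graphs is \emph{finitely forcible}. The same is true for permutations~\cite{KP} and for Latin squares~\cite{CKLM}. The standard model of a random point set is a uniform sample from a convex body, which leads to the following.

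\begin{problem}\label{p1}
Is the uniform distribution on a convex body, such as a disc or a triangle, determined by the densities of finitely many order types?
\end{problem}

\noindent A second basic fact, due to Hatami and Norine~\cite{HN}, is that linear inequalities between graph densities are undecidable. Point sets are far more restricted than graphs: there are only $2^{O(n\log n)}$ order types of $n$ points in a fixed dimension. So, one may hope for a different outcome.

\begin{problem}\label{p2}
Is there an algorithm that decides whether a linear inequality between densities of planar order types is valid?
\end{problem}

\noindent We are not aware of these two problems being stated in print for order types, or of an earlier answer to either. The closest results concern Problem~\ref{p1}. Blaschke~\cite{Bla} showed that ellipses and triangles are the extremal planar convex bodies for Sylvester's probability. This uses a single density, but it compares convex bodies only with each other. Goaoc et al.~\cite{GHJSV} proved that two compactly supported planar measures whose supports have non-empty interior are projectively equivalent if their densities agree. This uses all densities.

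We answer Problem~\ref{p1} for all polytopes, ellipsoids and other semialgebraic convex bodies, in every dimension. Below, a \emph{configuration} is an arbitrary alternating assignment of signs to the $(d+1)$-tuples of a finite set, and $t(\tau,\cdot)$ is the density of $\tau$; see Section~\ref{s-limits} for the definitions.

\begin{theorem}\label{t-main}
For all $d\ge2$ and $D\ge1$, there exists $k$ with the following property. Let $K\subseteq\RR^d$ be a convex body whose boundary lies in the zero set of a non-zero polynomial of degree at most $D$. Let $(X_n,\chi_n)$ be configurations such that $|X_n|\to\infty$ and $t(\tau,\chi_n)\to t(\tau,K)$ for every order type $\tau$ with $k$ points. Then $t(\tau,\chi_n)\to t(\tau,K)$ for every order type $\tau$.

Moreover, there are maps $\varphi_n:X_n\to\RR^d$ that send the uniform distributions on $X_n$ to measures converging weakly to the uniform distribution on $K$, and that realize the signs of all but $o(|X_n|^{d+1})$ of the $(d+1)$-tuples.
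\end{theorem}

\noindent In particular, realizability up to a small error is a consequence of the theorem and not an assumption. Some condition on $K$ is necessary.

\begin{proposition}\label{p-not}
For every $d\ge2$, there is a convex body in $\RR^d$ that is not finitely forcible, even among convex bodies.
\end{proposition}

\noindent The answer to Problem~\ref{p2} is negative.

\begin{theorem}\label{t-undec}
There is no algorithm that, given planar order types $\tau_1,\ldots,\tau_s$ and integers $\alpha_1,\ldots,\alpha_s$, decides whether $\sum_i\alpha_it(\tau_i,\mu)\ge0$ for every probability measure $\mu$ on $\RR^2$ that gives zero mass to each line.
\end{theorem}

The proof of Theorem~\ref{t-main} first forces a coordinate system made of rooted densities and then imposes constraints in these coordinates. This scheme is known for graphons~\cite{LS,GKV,CKKN}. Our coordinates come from the Grassmann--Pl\"ucker relations (see~\cite{BLSWZ}). We then use a variant of the integration by parts with which Lasserre and Putinar~\cite{LP} recovered an algebraic boundary from finitely many moments; see also~\cite{KS}. Moments alone do not suffice for us, since any finite list of them is shared by an atomic measure. The proof of Theorem~\ref{t-undec} follows the reduction of Hatami and Norine~\cite{HN}, and the new part is its geometric realization.

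\section{Limits of order types}\label{s-limits}

Fix $d\ge2$. The signed volume of a tuple $x=(x_0,\ldots,x_d)$ of points of $\RR^d$ is
$$V(x)=\frac1{d!}\det(x_1-x_0,\ldots,x_d-x_0).$$
We write $x^{i\to y}$ for the tuple obtained from $x$ by replacing $x_i$ with $y$. If $V(x)\ne0$, then the barycentric coordinates of $y$ with respect to $x$ are $\xi_i(y)=V(x^{i\to y})/V(x)$.

A \emph{configuration} is a finite set $X$ with an alternating map $\chi:X^{d+1}\to\{-1,0,1\}$ that vanishes exactly on the tuples with a repeated element. A finite subset of $\RR^d$ in general position is a configuration with $\chi=\sgn V$, and an \emph{order type} is the isomorphism class of such a configuration. The \emph{density} $t(\tau,\chi)$ of an order type $\tau$ with $k$ points is the probability that a random $k$-element subset of $X$ induces $\tau$.

If $\mu$ is a probability measure on $\RR^d$ that gives zero mass to each hyperplane, then $t(\tau,\mu)$ is the probability that $k$ independent $\mu$-random points have order type $\tau$. Large samples from $\mu$ have densities close to those of $\mu$. Conversely, replacing the points of a large set with tiny balls gives a measure with nearly the same densities. Hence, it does not matter whether the inequalities in Theorem~\ref{t-undec} are considered for measures or asymptotically for finite sets.

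A \emph{convex body} $K$ is a compact convex set with non-empty interior. We write $\lambda_K$ for the uniform distribution on $K$ and set $t(\tau,K)=t(\tau,\lambda_K)$. The body $K$ is \emph{finitely forcible} if the first conclusion of Theorem~\ref{t-main} holds for some $k$. Dilations do not change densities, so we may assume that $K$ has volume one.

Finally, suppose that the densities of the $k$-point order types in $\chi_n$ converge to those in $K$ and that $|X_n|\to\infty$. The limits sum to one, and $k$ independent random elements of $X_n$ are distinct with probability tending to one. Therefore, the distribution of the labelled configuration induced by at most $k$ independent random elements of $X_n$ converges to the corresponding distribution for $K$.

\section{Volume moments}\label{s-moments}

A \emph{volume polynomial} in $m$ points of $\RR^d$ is a real polynomial in the signed volumes of $(d+1)$-tuples of these points and in the absolute values of these volumes. Let $\nu$ be a compactly supported probability measure. A \emph{volume moment} of $\nu$ is an integral $\int F\dd\nu^m$, where $F$ is a volume polynomial. Two measures \emph{agree on} a set $\FF$ of volume polynomials if the corresponding integrals are equal. An affine map is \emph{special} if its linear part has determinant one; such maps preserve volume moments.

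The next lemma lets us use ordinary coordinates in our constraints. We recall two classical facts~\cite{Weyl}. The polynomial invariants of a finite-dimensional real representation of a compact group are finitely generated and separate orbits. The $SO(d)$-invariant polynomials in several vectors of $\RR^d$ are generated by inner products and determinants.

\begin{lemma}\label{l-frame}
Let $G_1,\ldots,G_s$ be volume polynomials in $m$ points and let $e$ be a positive integer. There is a finite set $\FF$ of volume polynomials with the following property. If compactly supported probability measures $\nu$ and $\nu'$ agree on $\FF$ and $\nu'$ is not supported on a hyperplane, then there is a special affine map $T$ such that
$$\int G_iP\dd(T\nu)^m=\int G_iP\dd\nu'^{\,m}$$
for every $i$ and every polynomial $P$ on $(\RR^d)^m$ of degree at most $e$.
\end{lemma}

\begin{proof}
Let $\GG$ be the linear span of the functions $G_iP$. This space has finite dimension and is invariant under special affine maps. So, we may apply such maps to both measures.

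If $\Sigma$ is the covariance matrix of $\nu$, then $\int V^2\dd\nu^{d+1}=(d+1)\det\Sigma/d!$. We include $V^2$ in $\FF$. The two covariance matrices then have the same positive determinant, and we may assume that both measures have mean zero and covariance $\sigma^2I$ for the same $\sigma>0$. For such a measure, expanding the determinants gives
\begin{align}
\det(x_1,\ldots,x_d)&=d!\int V(z,x_1,\ldots,x_d)\dd\nu(z),\label{e-det}\\
\sigma^{2d}+\sigma^{2d-2}\,x\cdot y&=d!\int V(x,z_1,\ldots,z_d)V(y,z_1,\ldots,z_d)\dd\nu^d(z).\label{e-dot}
\end{align}

The group $SO(d)$ acts on $\GG$ and on its dual. Integration against $\nu^m$ defines an element $\Lambda_\nu$ of the dual. Fix finitely many generators of the invariant polynomials on the dual. Each generator equals its own average over $SO(d)$, and so it is a linear combination of functions
$$\Lambda\mapsto\int_{SO(d)}\prod_j\Lambda\bigl(G_{i_j}\cdot(P_j\circ R)\bigr)\dd R.$$
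The value of this function at $\Lambda_\nu$ is the integral, against a power of $\nu$, of a volume polynomial multiplied by an $SO(d)$-invariant polynomial. Write the latter in terms of inner products and determinants, and substitute (\ref{e-det}) and (\ref{e-dot}) with new variables for each factor. We obtain a linear combination of volume moments. Its coefficients depend on the measure only through $\sigma$, and the volume polynomials that appear do not depend on the measure at all. We include them in $\FF$.

The generators now take the same values at $\Lambda_\nu$ and $\Lambda_{\nu'}$. Hence, these two functionals lie in the same orbit, and a rotation of $\nu$ makes them equal.
\end{proof}

If $K$ is a convex body of volume one and $x\in K^{d+1}$, then $|V(x)|$ is the probability that a further random point lies in the simplex spanned by $x$. This event is determined by orientations. Consequently, each volume moment of $\lambda_K$ is a linear combination of densities of order types, with coefficients independent of $K$.

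We can now prove Proposition~\ref{p-not}. The argument is a Baire category one, in the spirit of the result that finitely forcible graphons form a meagre set~\cite{LS}.

\begin{proof}[Proof of Proposition~\ref{p-not}]
We first observe that two convex bodies with the same densities of all order types are affine images of each other. Scale both to volume one. All their volume moments agree, so Lemma~\ref{l-frame} gives special affine maps $T_e$ that match their ordinary moments up to degree $e$. For $e\ge2$, these maps match the means and the covariances, and thus lie in a compact set. A limit point matches all moments, and compactly supported measures are determined by their moments.

Let $\mathcal B$ be the open subset of $C^2(S^{d-1})$ formed by the positive radial functions $\rho$ of convex bodies $K_\rho$ with positively curved boundary. Let $\tau$ have $k$ points, and let $I(\rho)$ be the measure of the set of $k$-tuples in $K_\rho$ of order type $\tau$. Let $g_\rho(y)$ be the measure of the set of $(k-1)$-tuples in $K_\rho$ that form $\tau$ together with $y$. This function is jointly continuous in $\rho$ and $y$. The symmetric difference of $K_\rho$ and $K_{\rho+h}$ has volume $O(\|h\|)$, and so
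$$I(\rho+h)-I(\rho)=k\int_{S^{d-1}}h(u)\rho(u)^{d-1}g_\rho(\rho(u)u)\dd u+o(\|h\|).$$
It follows that the map $\Theta_k$ sending $\rho$ to the finite list of densities of $k$-point order types in $K_\rho$ is continuously differentiable. The rank of its differential is bounded and lower semicontinuous, hence locally constant on a dense open set. By the Baire category theorem, some $\rho\in\mathcal B$ lies in all these sets.

Fix $k$, and let $r$ be the rank of the differential of $\Theta_k$ at $\rho$. Choose an affine subspace $W$ through $\rho$ of dimension $r+d^2+d+1$ such that the restriction of the differential to $W$ still has rank $r$ at $\rho$. The restriction has rank $r$ at all nearby points, so the level set of $\Theta_k$ through $\rho$ contains a submanifold of $W$ of dimension $d^2+d+1$. The radial function of $TK_\rho$ is a locally Lipschitz function of the affine map $T$ in the supremum norm. Hence, the affine images of $K_\rho$ form a subset of $W$ of Hausdorff dimension at most $d^2+d$. We conclude that some convex body has the same $k$-point densities as $K_\rho$ and is not its affine image. This body differs from $K_\rho$ in the density of some order type.
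\end{proof}

\section{Coordinate system}\label{s-coord}

We next turn a statement about densities in configurations into a statement about volume moments of a measure.

\begin{lemma}\label{l-coord}
For every finite set $\FF$ of volume polynomials, there exists $k$ with the following property. Let $K$ be a convex body of volume one, and let $(X_n,\chi_n)$ be configurations with $|X_n|\to\infty$ whose densities of $k$-point order types converge to those of $K$. After passing to a subsequence, there are maps $\varphi_n:X_n\to\RR^d$ such that
\begin{enumerate}
\item[(a)] the images of the uniform distributions on $X_n$ converge weakly to a compactly supported probability measure $\nu$,
\item[(b)] $\nu$ and $\lambda_K$ agree on $\FF$, and
\item[(c)] if $\nu$ gives zero mass to each hyperplane, then $\chi_n(x)=\sgn V(\varphi_n(x))$ for all but $o(|X_n|^{d+1})$ tuples $x$.
\end{enumerate}
\end{lemma}

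\begin{proof}
Say that $y\in X_n$ is \emph{inside} a tuple $x\in X_n^{d+1}$ if $\chi_n(x^{i\to y})=\chi_n(x)\ne0$ for all $i$. Define
$$A(x)=\chi_n(x)\cdot\Pr\nolimits_y[\,y\text{ is inside }x\,].$$
The same definition for random points of $K$ gives $A=V$, because $K$ is convex and has volume one.

Consider a polynomial in the values of $A$ and $|A|$ on tuples taken from $m$ independent random elements. Using a new random element for each factor, we can write its expectation as the expectation of a function of the labelled configuration induced by boundedly many random elements. If $k$ is large enough, this expectation converges to the corresponding volume moment of $\lambda_K$. We choose $k$ so that this applies to the members of $\FF$, to $A^2$, and to the square of the expression $E$ defined next.

For two $(d+1)$-tuples $b$ and $x$, let $\Delta(b,x)$ be the determinant of the matrix with rows
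$$\bigl(A(b),\,A(b^{1\to x_j}),\ldots,A(b^{d\to x_j})\bigr),\qquad j=0,\ldots,d,$$
and set $E(b,x)=\Delta(b,x)-A(b)^dA(x)$. If $A=V$ and $V(b)\neq0$, then the $j$-th row is $V(b)\,(1,\xi_1(x_j),\ldots,\xi_d(x_j))$, where the barycentric coordinates refer to $b$. The determinant is then $V(b)^{d+1}\cdot V(x)/V(b)$. Thus, $E$ vanishes for $K$, and $\EE_{b,x}E(b,x)^2\to0$ in the configurations.

The expectation of $A(b)^2$ has a positive limit, and $|A|\le1$. So, there is $c>0$ such that $|A(b)|\ge c$ with probability at least $c$ for all large $n$. We may therefore fix $b=b_n$ with $|A(b)|\ge c$ and $\EE_xE(b,x)^2\to0$. Define
$$\varphi_n(y)=\left(d!\,A(b^{1\to y}),\ \frac{A(b^{2\to y})}{A(b)},\ \ldots,\ \frac{A(b^{d\to y})}{A(b)}\right).$$
These maps are uniformly bounded, which gives (a) along a subsequence. Moreover, $V(\varphi_n(x))=\Delta(b,x)/A(b)^d$, and hence
\begin{equation}\label{e-close}
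\EE_x\bigl(V(\varphi_n(x))-A(x)\bigr)^2\to0.
\end{equation}

A volume polynomial is a Lipschitz function of the signed volumes on bounded sets. By (\ref{e-close}), its expectation changes by $o(1)$ when $A$ is replaced with $V\circ\varphi_n$. The expectation with $A$ converges to the volume moment of $\lambda_K$, and the one with $V\circ\varphi_n$ converges to that of $\nu$. This proves (b).

Finally, $A(x)$ is either zero or has the sign $\chi_n(x)$. So, if $\chi_n(x)\ne\sgn V(\varphi_n(x))$, then $|V(\varphi_n(x))|\le|V(\varphi_n(x))-A(x)|$. By (\ref{e-close}), the upper limit of the proportion of such tuples is at most $\nu^{d+1}\{|V|\le\eta\}$ for every $\eta>0$. Letting $\eta\to0$ proves (c).
\end{proof}

\section{Finite forcibility of semialgebraic convex bodies}\label{s-forcing}

Throughout this section, $K$ is a convex body of volume one and $p$ is a non-zero polynomial of degree at most $D$ that vanishes on its boundary. We consider a compactly supported probability measure $\nu$ with support $S$. The aim is to show that finitely many volume moments force $\nu$ to be a special affine image of $\lambda_K$.

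\subsection{Convexity of the support}

\begin{lemma}\label{l-convex}
There is a finite set $\FF_0$ of volume polynomials, depending only on $d$, such that $S$ is a convex body whenever $\nu$ and $\lambda_K$ agree on $\FF_0$.
\end{lemma}

\begin{proof}
We include $V^2$ in $\FF_0$, so $S$ does not lie in a hyperplane. For a tuple $x=(x_0,\ldots,x_d)$ and a point $y$, set
$$w(x,y)=\prod_{i=0}^d\max\{0,\,V(x)V(x^{i\to y})\}.$$
This is a volume polynomial, as $\max\{0,ab\}=(ab+|a||b|)/2$. If $V(x)\ne0$, then $w(x,y)$ equals $V(x)^{2d+2}\prod_i\xi_i(y)$ for $y$ in the simplex spanned by $x$, and it is zero elsewhere. For $j=1,2$, let $\beta_j>0$ be the average of $(\prod_i\xi_i)^j$ over a simplex, and set
$$R_j(x)=\int w(x,y)^j\dd\nu(y)-\beta_j|V(x)|^{(2d+2)j+1}.$$
The integral of $R_j^2$ against $\nu^{d+1}$ is a volume moment, and it is zero when $\nu=\lambda_K$. We include the two corresponding polynomials in $\FF_0$. By continuity, $R_1$ and $R_2$ vanish on $S^{d+1}$. Comparing them, we see that each non-degenerate simplex with vertices in $S$ contains a point $z\in S$ with $\prod_i\xi_i(z)\ge\gamma$, where $\gamma=\beta_2/\beta_1$. In particular,
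\begin{equation}\label{e-deep}
\xi_i(z)\ge\gamma\quad\text{for all }i.
\end{equation}

Since $S$ is closed, it suffices to show that $S$ contains the interior of $\conv S$. Suppose that an interior point, say the origin, does not lie in $S$. Write $B_r$ for the ball of radius $r$ around the origin, and choose $r,R>0$ with
$$B_r\cap S=\emptyset\qquad\text{and}\qquad B_{2r}\subseteq\conv S\subseteq B_R.$$
For $0<\delta<r$, let $Y\subseteq S$ be a finite set such that every point of $S$ is within distance $\delta$ of $Y$. Note that $B_r\subseteq\conv Y$.

Take a simplex $x_0,\ldots,x_d$ that contains the origin in a Delaunay triangulation of $Y$. Its diameter is at least $r$. The Delaunay property says that the affine function $L$ with $L(x_i)=|x_i|^2$ satisfies $L(y)\le|y|^2$ for all $y\in Y$. As $L(0)\ge0$ and $L\le R^2$ on $B_r$, we have $|\nabla L|\le R^2/r$. A point $z\in S$ as in (\ref{e-deep}) satisfies
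$$L(z)-|z|^2=\sum_{i<j}\xi_i(z)\xi_j(z)|x_i-x_j|^2\ge\gamma^2r^2.$$
Choosing $y\in Y$ within distance $\delta$ of $z$, we obtain
$$0\ge L(y)-|y|^2\ge\gamma^2r^2-(R^2/r+2R)\delta,$$
which is false for small $\delta$.
\end{proof}

\subsection{Half-spaces}

For $x=(x_1,\ldots,x_d)$, let $h_x(y)=\max\{0,V(y,x_1,\ldots,x_d)\}$. For a polynomial $q$, define
$$I_q(x)=\int h_x(y)\,\nabla q(y)\cdot(x_1-x_2)\dd\nu(y)\qquad\text{and}\qquad J_q(\nu)=\int I_q(x)^2\dd\nu^d(x).$$
The function $h_x$ is constant along each line parallel to $x_1-x_2$. If $q$ vanishes on the boundary of $K$, then its derivative along such a line integrates to zero over the chord cut by $K$. Hence, $J_q(\lambda_K)=0$. The next lemma is a converse; $y_1,\ldots,y_d$ denote the coordinates on $\RR^d$.

\begin{lemma}\label{l-half}
Suppose that $S$ is a convex body and that $J_q(\nu)=0$ for all $q\in\{p,y_1p,\ldots,y_dp\}$. Then $\nu$ is a constant multiple of the Lebesgue measure on each component of $\{p\ne0\}$.
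\end{lemma}

\begin{proof}
Fix one of the polynomials $q$. By continuity, $I_q$ vanishes on $S^d$. Let $u$ and $v$ be orthogonal unit vectors, and let $\mu$ be the image of the signed measure $(\partial_vq)\nu$ under the map $y\mapsto y\cdot u$.

Suppose that the hyperplane $\{y\cdot u=s\}$ meets the interior of $S$. It is then spanned by points $x_1,\ldots,x_d\in S$ with $x_1-x_2$ parallel to $v$. Applying $I_q=0$ to this tuple and to the tuple with $x_1$ and $x_2$ swapped, we get
\begin{equation}\label{e-cap}
\int\max\{0,a-s\}\dd\mu(a)=0\qquad\text{and}\qquad\int\max\{0,s-a\}\dd\mu(a)=0.
\end{equation}
The difference of the two integrals is an affine function of $s$ that vanishes on an interval, and so it vanishes identically. If the hyperplane misses the interior of $S$, then one of the two integrals is trivially zero. Thus, (\ref{e-cap}) holds for all $s$, and differentiating twice gives $\mu=0$.

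It follows that the Fourier transform of $(\partial_vq)\nu$ vanishes at every frequency $\zeta$ orthogonal to $v$. Apply this with $v$ parallel to $\zeta_je_i-\zeta_ie_j$, where $e_1,\ldots,e_d$ is the standard basis. We obtain $\partial_j\bigl((\partial_iq)\nu\bigr)=\partial_i\bigl((\partial_jq)\nu\bigr)$ in the sense of distributions, that is,
$$\partial_iq\;\partial_j\nu=\partial_jq\;\partial_i\nu.$$
Let $i\ne j$. Subtracting $y_j$ times the identity for $q=p$ from the identity for $q=y_jp$ leaves $p\,\partial_i\nu=0$. As $d\ge2$, this holds for every $i$, and the lemma follows.
\end{proof}

\subsection{Determining the constants}

Only finitely many constants remain to be determined. To do so with a bound that is uniform in $K$, we use a theorem of Comte, Lion and Rolin~\cite{CLR}: the volume of the members of a semialgebraic family of bounded sets is a function of the parameters definable in the structure $\RR_{\mathrm{an},\exp}$. This structure is o-minimal~\cite{DM}. In particular, the members of a definable family of subsets of $\RR$ have a bounded number of components~\cite{Dri}.

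\begin{lemma}\label{l-const}
There exists $M$, depending only on $d$ and $D$, with the following property. Let $f$ be a compactly supported function that is a constant multiple of $p^2$ on each component of $\{p\ne0\}$ and is zero on $\{p=0\}$. If all moments of $f$ of degree at most $M$ vanish, then $f=0$.
\end{lemma}

\begin{proof}
Identify polynomials of degree at most $D$ with their coefficient vectors, and take a cylindrical decomposition of the space of pairs $(p,y)$ compatible with the set $\{p(y)\ne0\}$. For fixed $p$, the fibres of the cells are connected, so each component of $\{p\ne0\}$ is a union of fibres. Hence, all the functions $f$ belong to one semialgebraic family. Its parameters are the coefficients of $p$, one constant for each cell, and the radius of a ball containing the support.

For a unit vector $u$, let $g(s)$ be the integral of $f$ over $\{y\cdot u>s\}$. By the results quoted above, there is $M=M(d,D)$ such that $g$ changes sign fewer than $M$ times. The function $g$ is continuous, and it has compact support since $\int f=0$. For $0\le j<M$,
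$$\int s^jg(s)\dd s=\frac1{j+1}\int(y\cdot u)^{j+1}f(y)\dd y=0.$$
There is a non-zero polynomial of degree less than $M$ whose product with $g$ is non-negative. This product has integral zero, so $g=0$. Thus, $f$ integrates to zero over every half-space. Its Fourier transform then vanishes, and so does $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-main}}

Let $M$ be given by Lemma~\ref{l-const}. Apply Lemma~\ref{l-frame} with $e=2D+M+2$ to the two volume polynomials $1$ and $h_x(y)h_x(y')$ in the $d+2$ points $x_1,\ldots,x_d,y,y'$. Let $\FF$ be the union of the resulting set and the set $\FF_0$ from Lemma~\ref{l-convex}. Finally, let $k$ be given by Lemma~\ref{l-coord} for $\FF$. Note that $k$ depends only on $d$ and $D$.

Consider configurations as in the theorem, with $K$ scaled to volume one. Along a subsequence, Lemma~\ref{l-coord} provides maps $\varphi_n$ and a measure $\nu$ that agrees with $\lambda_K$ on $\FF$. Compose the maps $\varphi_n$ with the special affine map given by Lemma~\ref{l-frame}; this does not affect (a)--(c). Now $\nu$ and $\lambda_K$ have the same moments up to degree $e$. In addition, $J_q(\nu)=J_q(\lambda_K)=0$ for $q\in\{p,y_1p,\ldots,y_dp\}$, because $J_q$ is the integral of $h_x(y)h_x(y')$ times a polynomial of degree at most $2D+2$.

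By Lemmas~\ref{l-convex} and~\ref{l-half}, $\nu$ has constant density on each component of $\{p\ne0\}$. So does $\lambda_K$, since these components avoid the boundary of $K$. Therefore, the signed measure $p^2(\nu-\lambda_K)$ has a density $f$ as in Lemma~\ref{l-const}, and the moments of $f$ vanish up to degree $M$. We conclude that $\nu=\lambda_K$ on $\{p\ne0\}$. This set has $\lambda_K$-measure one, and hence $\nu=\lambda_K$.

In particular, (c) applies. The configuration induced by any fixed number of random elements of $X_n$ thus coincides with that of their images with probability tending to one. The images converge in distribution to independent random points of $K$, which are almost surely in general position. So, $t(\tau,\chi_n)\to t(\tau,K)$ for every $\tau$. We have shown that every subsequence has a further subsequence satisfying both conclusions of the theorem, and therefore the whole sequence satisfies them.\qed

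\section{Undecidability}\label{s-undec}

In this section, $d=2$. We reduce from the problem of deciding whether an integer polynomial $P(N_1,\ldots,N_r)$ has a zero in positive integers, which is undecidable~\cite{Mat}. By adding unused variables, we may assume that $r$ is odd and $r\ge5$.

\subsection{From polynomials to graphs}

This subsection is a version of the argument in~\cite{HN}. Consider a graphon with edge density $1-u$ and triangle density $\theta$, and set $\varepsilon=\theta-(1-u)(1-2u)$. The balanced complete $N$-partite graphon has $u=1/N$ and $\varepsilon=0$. Bollob\'as~\cite{Bol} proved that the triangle density is at least the piecewise linear function of the edge density that interpolates between these graphons. In our notation,
$$\varepsilon\ge2\left(u-\frac1{N+1}\right)\left(\frac1N-u\right)\qquad\text{if}\quad\frac1{N+1}\le u\le\frac1N.$$
In particular, $\varepsilon\ge0$ for every graphon. The larger of the two factors is at least $1/(2N(N+1))\ge u^2/4$. So, if $u>0$, then there is a positive integer $N'$ with
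\begin{equation}\label{e-near}
|u-1/N'|\le2\varepsilon/u^2.
\end{equation}

\begin{lemma}\label{l-Q}
Given $P$, one can compute an integer polynomial $Q(u_1,\ldots,u_r,\varepsilon_1,\ldots,\varepsilon_r)$ with the following properties. If $P$ has no zero in positive integers, then $Q\ge0$ whenever each pair $(u_i,\varepsilon_i)$ comes from a graphon. If $(N_1,\ldots,N_r)$ is such a zero, then $Q(1/N_1,\ldots,1/N_r,0,\ldots,0)<0$.
\end{lemma}

\begin{proof}
Define the polynomial
$$g(u)=\bigl(2P(1/u_1,\ldots,1/u_r)^2-1\bigr)\prod_iu_i^{2\deg P},$$
and let $C$ be an integer bound on the absolute values of its partial derivatives on $[0,1]^r$. Set
$$Q=g(u)\prod_iu_i^2+2C\sum_i\varepsilon_i.$$
The second property is clear. Suppose that $P$ has no zero. Then $g$ is positive whenever all its arguments are reciprocals of positive integers. If all $u_i$ are positive, (\ref{e-near}) gives $g(u)\ge-2C\sum_i\varepsilon_i/u_i^2$, and so $Q\ge0$. If some $u_i$ is zero, then $Q=2C\sum_i\varepsilon_i\ge0$.
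\end{proof}

\subsection{Wheels and arcs}

Two points of a finite set in general position are \emph{twins} if no line through two other points of the set separates them. Being twins depends only on the order type.

Let $a_1,\ldots,a_r$ be the vertices of a regular $r$-gon in the counterclockwise order, and let $a_0$ be its centre. The indices $1,\ldots,r$ are treated cyclically. As $r$ is odd, these points are in general position. A \emph{wheel} is a tuple $(z_0,\ldots,z_r)$ in which every triple has the same orientation as the corresponding triple of $(a_0,\ldots,a_r)$.

A wheel has no twins. Indeed, two consecutive vertices are separated by the line through the centre and the opposite vertex. Two non-consecutive vertices are separated by a diagonal. The centre and $a_i$ are separated by the line through $a_{i-1}$ and $a_{i+1}$, since $r\ge5$.

Let $Y$ be a finite set in general position. For each $y\in Y$, fix a line $L_y$ through $y$ that contains no other point of $Y$. Replace $y$ with an arc $\Gamma_y$ of a unit circle that is tangent to $L_y$ at $y$. If the arcs are short enough, then they are disjoint, and
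\begin{enumerate}
\item[(i)] points from three different arcs have the same orientation as the corresponding points of $Y$, and
\item[(ii)] a line through two points of $\Gamma_y$ misses the other arcs and splits them in the way that $L_y$ splits $Y\setminus\{y\}$.
\end{enumerate}
We call such a system of arcs a \emph{blow-up} of $Y$. No three of its points are collinear.

\begin{lemma}\label{l-twin}
A wheel contained in a blow-up has at most one point on each arc.
\end{lemma}

\begin{proof}
Suppose not, and choose two points of the wheel that are consecutive on an arc $\Gamma$. Consider a line through two other points of the wheel. If neither lies on $\Gamma$, then the line misses $\Gamma$ by (i) or (ii). If exactly one lies on $\Gamma$, then the line has no further point on $\Gamma$ by (ii). If both lie on $\Gamma$, then it has no further point on $\Gamma$ because $\Gamma$ is circular. In each case, the line misses the part of $\Gamma$ between the two chosen points. These points are thus twins, which is impossible.
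\end{proof}

\subsection{Proof of Theorem~\ref{t-undec}}

Let $\mu$ be a probability measure that gives zero mass to each line. For a wheel $z$ and $1\le i\le r$, let $U_i$ be the set of points $y$ such that $z^{i\to y}$ is a wheel, and let $w_i=\mu(U_i)$. Join two points of $U_i$ if the line through them separates $z_{i+1}$ from $z_{i+2}$. When $w_i>0$, this defines a graphon on $U_i$ with the normalized restriction of $\mu$. Let $u_i$ and $\varepsilon_i$ be its parameters.

The mass $w_i$, the edge density times $w_i^2$, and the triangle density times $w_i^3$ are probabilities of events determined by orientations. Let $Q$ be given by Lemma~\ref{l-Q}. For a large enough $B$, computable from $Q$, the expression $(w_1\cdots w_r)^BQ$ is an integer polynomial in these probabilities that vanishes whenever some $w_i$ does. Consequently,
$$Z(\mu)=\int\limits_{z\text{ is a wheel}}w_1\,(w_1\cdots w_r)^B\,Q(u_1,\ldots,u_r,\varepsilon_1,\ldots,\varepsilon_r)\dd\mu^{r+1}(z)$$
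is a rational linear combination of densities of order types. This combination can be computed from $P$, since the order types of a given size can be listed using Tarski's decision procedure. After clearing denominators, $Z\ge0$ is an instance of the problem in the theorem. If $P$ has no zero in positive integers, then the inequality holds for every $\mu$ by Lemma~\ref{l-Q}.

Suppose that $P(N_1,\ldots,N_r)=0$. We construct a measure with $Z(\mu)<0$ in two steps. First, take a blow-up $\Gamma_0,\ldots,\Gamma_r$ of $a_0,\ldots,a_r$ in which the line chosen at $a_i$ separates $a_{i+1}$ from $a_{i+2}$ for every $i\ge1$. Let $Y$ consist of one point of $\Gamma_0$ and $N_i$ points of $\Gamma_i$ for each $i\ge1$.

Second, take a blow-up of $Y$ in which the line chosen at each $y\in Y\cap\Gamma_i$, $i\ge1$, leaves all points of $Y\cap(\Gamma_{i+1}\cup\Gamma_{i+2})$ on one side. This is possible when the first arcs are short: choose the line nearly parallel to the tangent of the circumscribed circle at $a_i$. The $i$-th \emph{cluster} is the union of the new arcs that replace the points of $Y\cap\Gamma_i$. Let $\mu$ give mass $m_i>0$ to the $i$-th cluster, divided equally among its arcs and spread uniformly on each of them.

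Consider a wheel in the support of $\mu$. By Lemma~\ref{l-twin}, its points lie on different new arcs, and by (i) the corresponding points of $Y$ form a wheel. Applying Lemma~\ref{l-twin} to the first blow-up, we see that the wheel has one point in each cluster. It therefore induces an orientation-preserving permutation of $a_0,\ldots,a_r$. Such a permutation fixes the only interior point and preserves the cyclic order of the convex hull. So, there is a shift $s$ such that $z_0$ lies in cluster $0$ and $z_i$ lies in cluster $i+s$ for $i\ge1$. Conversely, every tuple of this form is a wheel.

Fix a wheel with shift $s$. By the previous paragraph, $U_i$ meets the support of $\mu$ exactly in cluster $i+s$. Two points on the same new arc of this cluster are not joined, by (ii) for the second blow-up. Two points on different new arcs are joined, by (i) for the second blow-up and (ii) for the first. Hence, $w_i=m_{i+s}$, $u_i=1/N_{i+s}$ and $\varepsilon_i=0$. It follows that
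$$Z(\mu)=m_0(m_1\cdots m_r)^{B+1}\sum_{s=0}^{r-1}m_{1+s}\,Q(1/N_{1+s},\ldots,1/N_{r+s},0,\ldots,0).$$
The term with $s=0$ is negative by Lemma~\ref{l-Q}. If $m_1$ is sufficiently large compared with $m_2,\ldots,m_r$, then $Z(\mu)<0$.

Thus, the inequality $Z\ge0$ is valid if and only if $P$ has no zero in positive integers.\qed

\section*{Concluding remarks}

The sum of $(t(\tau,\mu)-t(\tau,K))^2$ over the order types $\tau$ with $k$ points is a linear combination of densities of order types with $2k$ points. By Theorem~\ref{t-main}, the limit given by any semialgebraic convex body is therefore the unique optimum of a problem of Sylvester's kind posed over all point sets.

Our proof gives no explicit value of $k$, and we do not know the smallest one even for the disc. We also do not know whether the Gaussian distribution is finitely forcible, or whether Theorem~\ref{t-undec} remains true when $\mu$ is restricted to uniform distributions on convex bodies.

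\end{document}
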